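\documentclass[11pt]{amsart}
\usepackage{geometry,amsthm,mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}

\title[Canonical potentials for weak Bochner--K\"ahler metrics]{Canonical potentials for weak Bochner--K\"ahler metrics of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kol\'a\v{r}, Schmalz and Sykes found a canonical implicit formula for the potentials of positive definite Bochner--K\"ahler metrics of class $C^5$. We prove the formula in every signature for metrics of class $W^{1,2}$ that are bounded together with their inverses. In every signature other than $(1,1)$ we reach potentials of class $W^{3,1}$, with the equation written in divergence form. All these metrics are therefore real analytic. Examples show that neither bound on the metric can be dropped.

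In particular, a rigid Levi-nondegenerate hypersurface of class $C^4$ in $\CC^{n+1}$, $n\ge2$, with vanishing Chern--Moser tensor is analytic and locally equivalent to a hyperquadric. This confirms an expectation stated by the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A K\"ahler metric, possibly indefinite, is Bochner--K\"ahler if the trace-free part of its curvature vanishes. Webster \cite{We} identified this tensor, for a metric with potential $F$, with the Chern--Moser tensor of the rigid hypersurface $\Im w=F(z)$. The local classification is due to Bryant \cite{Br} in the definite case. Arbitrary signature was treated by Cahen and Schwachh\"ofer \cite{CS} and by Bolsinov and Rosemann \cite{BR}. Recently Kol\'a\v{r}, Schmalz and Sykes \cite[Theorem 1]{KSS} used Webster's correspondence to describe all definite Bochner--K\"ahler potentials by a single matrix exponential.

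These results come from prolonging the curvature equation, which takes more derivatives than the equation contains. The metric is assumed to be $C^5$ in \cite{Br}, \cite[Corollary C]{CS} and \cite[Proposition 1]{KSS}. The remark following the last of these records the expectation that $C^2$ is enough. It is motivated by the theorem of Kossovskiy and Zaitsev \cite{KZ} on hypersurfaces of class $C^6$ in $\CC^2$; a sequel on higher dimensions is announced in \cite{KZ}, but we have not seen it. Analyticity of smooth rigid spherical hypersurfaces in $\CC^2$ was proved by Isaev and Merker \cite{IM}. For the analogous question about the Weyl tensor in real dimension $m$, Julin, Liimatainen and Salo \cite{JLS} treat metrics of class $W^{1,m}\cap C^\alpha$.

We show that one weak derivative of the metric suffices, and that continuity is not needed. Throughout, $\Omega\subset\CC^n$ is a domain and $n\ge2$. Call a real function $F\in W^{3,1}_\loc(\Omega)$ \emph{admissible} if the matrix $g=(F_{j\bar l})$ and its inverse are locally essentially bounded. The number $\ell$ of positive eigenvalues of $g$ is then an integer-valued $W^{1,1}_\loc$ function, hence constant. The Christoffel symbols $\Gamma^k_{ij}=g^{k\bar l}F_{ij\bar l}$ are locally integrable. For $\xi\in\CC^n$ let $F_\xi=\sum\xi_jF_j$, and let $\Gamma(\xi)$ be the vector with components $\sum\Gamma^k_{ij}\xi_i\xi_j$. We call $F$ \emph{weakly Bochner flat} if
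\begin{equation}\label{weak}
\db\Big(\big(\xi\wedge\Gamma(\xi)\big)\,\db F_\xi\Big)=0\qquad\text{for all }\xi\in\CC^n
\end{equation}
in the sense of distributions. The form being differentiated is a locally integrable $(0,1)$-form with values in $\Lambda^2\CC^n$. For $F\in W^{3,2}_\loc$ the metric lies in the class of Geroch and Traschen \cite{GT}, where the usual curvature tensor is a distribution. There \eqref{weak} is equivalent to the vanishing of the Bochner tensor (Lemma \ref{consistent}).

Let $\varepsilon=\operatorname{diag}(\mathrm{I}_\ell,-\mathrm{I}_{n-\ell})$, $z^\dagger=z^*\varepsilon$ and $\langle z,\zeta\rangle=\zeta^\dagger z$.

\begin{theorem}\label{main}
Let $F$ be admissible, of signature $(\ell,n-\ell)$. If the signature is $(1,1)$, assume also that $g$ is continuous or that $F\in W^{3,2}_\loc$. Then $F$ is weakly Bochner flat if and only if every point of $\Omega$ is the centre of holomorphic coordinates $z$ in which, after the addition of a pluriharmonic function, $F(0)=0$ and
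\begin{equation}\label{formula}
\begin{bmatrix}0&z^\dagger&\frac{\I}{2}\end{bmatrix}\e^{2\I AF}\begin{bmatrix}1\\z\\0\end{bmatrix}=0,
\qquad
A=\begin{bmatrix}0&-2\I a^\dagger&r\\0&\I X&a\\1&0&0\end{bmatrix},
\end{equation}
where $X$ is self-adjoint for $\langle\cdot,\cdot\rangle$, $a\in\CC^n$ and $r\in\RR$.

The germ of the metric determines $(X,a,r)$ exactly up to $(X,a,r)\mapsto(UXU^{-1},Ua,r)$ with $U\in\operatorname{U}(\ell,n-\ell)$.
\end{theorem}

For $\ell=n$, diagonalising $X$ and then normalising $a$ in each eigenspace gives the unique representatives of \cite{KSS}. The case of $C^2$ metrics gives the statement expected there, without the assumption of pseudoconvexity.

\begin{cor}\label{rigid}
A Levi-nondegenerate hypersurface $\Im w=F(z)$ of class $C^4$ in $\CC^{n+1}$, $n\ge2$, whose Chern--Moser tensor vanishes is real analytic and locally biholomorphic to a hyperquadric.
\end{cor}

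For analytic $F$, the derivation of \eqref{formula} in \cite{KSS} adapts easily to any signature. The new content is the following regularity theorem. We write $\HH^d$ for Hausdorff measure.

\begin{theorem}\label{regularity}
An admissible, weakly Bochner flat function $F$ is real analytic outside a relatively closed set $S$ with $\HH^{2n-1}(S)=0$. The set $S$ is empty in each of the following cases:
\begin{enumerate}
\item[(a)] $g$ is continuous;
\item[(b)] $F\in W^{3,2}_\loc$;
\item[(c)] the signature is not $(1,1)$.
\end{enumerate}
\end{theorem}

We do not know whether $S$ can be non-empty in the one remaining case, that of a discontinuous metric of signature $(1,1)$ with $F\notin W^{3,2}_\loc$.

The proof works with the graph of $\partial F$ in $\CC^{2n}$, along which \eqref{weak} becomes a linear system with constant coefficients. Section \ref{sec:weak} sets this up. In Section \ref{sec:partial} we prove partial regularity and cases (a) and (b), using a complex Gaussian convolution in the manner of Baouendi and Treves \cite{BT}. In Section \ref{sec:removal} we prove case (c): a non-empty singular set would have a peak point on the graph, and a residue argument rules this out. Theorem \ref{main} is deduced in Section \ref{sec:potentials}, and Section \ref{sec:examples} contains the examples.

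\section{Weak Bochner curvature}\label{sec:weak}

Let $F$ be admissible. Since $\Delta F$ is locally bounded, Calder\'on--Zygmund theory gives $\nabla^2F\in\mathrm{BMO}_\loc$. In particular $F\in W^{2,s}_\loc\subset C^1$, where we fix some $s\in(2n,\infty)$. Put
\[
p_j=F_j,\qquad Z(z)=(z,p(z)),\qquad J=\det g,\qquad D^k=g^{k\bar l}\partial_{\bar l},\qquad D^\eta=\sum\eta_kD^k .
\]
We also use $(z,p)$ as coordinates on $\CC^{2n}$, and a dot denotes the complex bilinear product. We have
\[
\db u=\sum_k D^ku\,\db p_k,\qquad D^k(H\circ Z)=(\partial_{p_k}H)\circ Z\quad(H\text{ holomorphic}),\qquad\Gamma^k_{ij}=D^kF_{ij}.
\]
The $D^k$ correspond to the basic regularizing fields of \cite{KZ}.

\begin{lem}\label{consistent}
If $F\in W^{3,2}_\loc$, then \eqref{weak} holds if and only if the distributional Bochner tensor vanishes.
\end{lem}

\begin{proof}
The entries of $g$ and $g^{-1}$ lie in the algebra $W^{1,2}_\loc\cap L^\infty_\loc$. The space $W^{-1,2}_\loc+L^1_\loc$ is a module over this algebra, and the Leibniz rule holds for the product of an element of the algebra with an $L^2_\loc$ function. The curvature tensor $R^{kl}_{ij}=-D^l\Gamma^k_{ij}$ lies in this module and is symmetric in $i,j$ and in $k,l$. For $f\in L^2_\loc$,
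\[
\db(f\,\db F_\xi)=\sum_{l,m}(D^lf)\,\xi_m\,\db p_l\wedge\db p_m .
\]
For $\xi\ne0$ this vanishes exactly when $D^\eta f=0$ for all $\eta$ with $\eta\cdot\xi=0$. By symmetry and polarisation, \eqref{weak} thus says that $\sum R^{kl}_{ij}\xi_i\xi_j\eta_k\eta_l=0$ whenever $\eta\cdot\xi=0$. The tensors $\xi^2\otimes\eta^2$ with $\eta\cdot\xi=0$ span the trace-free part of $S^2\CC^n\otimes S^2(\CC^n)^*$, since the latter is an irreducible $\operatorname{GL}_n(\CC)$-module. So the condition is that the trace-free part of $R$ vanishes.
\end{proof}

By mollification and dominated convergence, a $\db$-closed form with $L^1_\loc$ coefficients can be tested against compactly supported forms whose coefficients $\varphi$ are continuous and satisfy $\db\varphi\in L^\infty$.

\begin{lem}\label{parts}
Let $\varphi$ be continuous with compact support and $\db\varphi\in L^\infty$.
\begin{enumerate}
\item If $u\in W^{1,1}_\loc$, then $\int(uD^k\varphi+\varphi D^ku)J\,dV=0$.
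\item If \eqref{weak} holds and $\eta\cdot\xi=0$, then $\int\big(\eta\cdot\Gamma(\xi)\big)(D^\eta\varphi)J\,dV=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta\neq0$ and let $\xi^1,\dots,\xi^{n-1}$ be a basis of its annihilator. Then $(D^\eta\varphi)J\,dV$ is a non-zero constant multiple of
\[
\db\varphi\wedge\db F_{\xi^1}\wedge\dots\wedge\db F_{\xi^{n-1}}\wedge dz_1\wedge\dots\wedge dz_n .
\]
Each $\db F_{\xi^j}$ is, locally, a bounded almost everywhere limit of smooth $\db$-closed forms. Hence (1) follows from Stokes' theorem applied to $u\varphi$. For (2), take $\xi^1=\xi\ne0$. The function $f=\eta\cdot\Gamma(\xi)$ is a linear combination of the components of $\xi\wedge\Gamma(\xi)$, so $f\,\db F_\xi$ is $\db$-closed. Test it against $\varphi\,\db F_{\xi^2}\wedge\dots\wedge\db F_{\xi^{n-1}}\wedge dz_1\wedge\dots\wedge dz_n$ with these $F_{\xi^j}$ mollified, and pass to the limit.
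\end{proof}

Write $\OO(U)[p]$ for the polynomials in $p$ with coefficients holomorphic on $U\subset\Omega$. Their pull-backs by $Z$ are the nearly holomorphic functions of Shimura \cite{Sm}.

\begin{lem}\label{unique}
Let $U$ be connected and $\Psi\in\OO(U)[p]$. If $\Psi\circ Z$ vanishes on a set $E$ of positive measure, then $\Psi=0$.
\end{lem}

\begin{proof}
The gradient of a Sobolev function vanishes almost everywhere on its zero set. By induction, $(\partial_p^\alpha\Psi)\circ Z=0$ almost everywhere on $E$ for every $\alpha$. So the coefficients of top degree vanish on a set of positive measure, and hence identically.
\end{proof}

For a symmetric matrix $\Phi$ we put $\Phi(\xi,\xi)=\sum\Phi_{ij}\xi_i\xi_j$.

\begin{lem}\label{finite}
There is an integer $N=N(n)$ with the following property. For holomorphic symmetric matrix functions $\Phi$, each $\partial_p^\alpha\Phi_{ij}$ with $|\alpha|=N$ is a fixed finite linear combination of $p$-derivatives of the expressions
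\[
(\eta\cdot\partial_p)^2\Phi(\xi,\xi),\qquad \eta\cdot\xi=0 .
\]
\end{lem}

\begin{proof}
Finitely many of these expressions span the rest. Consider the symbol of this finite system at $\lambda\in\CC^n\setminus\{0\}$. A matrix $\Phi$ in its kernel satisfies $(\eta\cdot\lambda)^2\Phi(\xi,\xi)=0$ whenever $\eta\cdot\xi=0$. So $\Phi(\xi,\xi)=0$ for all $\xi\notin\CC\lambda$, and $\Phi=0$. The maximal minors of the symbol therefore have no common zero other than $0$. By the Nullstellensatz they generate all monomials of some degree $N$, and Cramer's rule gives the claim.
\end{proof}

\section{Partial regularity}\label{sec:partial}

In this section and the next, $F$ is admissible and weakly Bochner flat. Our aim is to construct the system of equations which, in the analytic case, is classically associated with the Segre family (see \cite[Section 2]{KZ}):
\begin{equation}\label{segre}
F_{ij}=\Phi_{ij}(z,\partial F),\qquad \Phi_{ij}=\Phi_{ji}\in\OO(U)[p],\quad\deg_p\Phi<N .
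\end{equation}
Call a point \emph{regular} if \eqref{segre} holds almost everywhere on some neighbourhood $U$ of it, for some $\Phi$. Let $S$ be the relatively closed set of all other points. By Lemma \ref{unique}, the local matrices $\Phi$ patch to one on $\Omega\setminus S$. There, differentiating \eqref{segre} gives
\[
\Delta p_i=4\sum_{j,k}(\partial_{p_k}\Phi_{ij})(z,p)\,\partial_{\bar j}p_k .
\]
As $p\in W^{1,s}_\loc$, elliptic bootstrapping shows that $p$ is smooth, and then it is analytic \cite{Mo}. Thus $F$ is real analytic on $\Omega\setminus S$.

Call $x\in\Omega$ \emph{tame} if the mean oscillation of $\nabla^2F$ on $B(x,\rho)$ tends to $0$ as $\rho\to0$. Let $m\in\{1,2\}$ and $F\in W^{3,m}_\loc$. Then $\rho^{m-2n}\int_{B(x,\rho)}|\nabla^3F|^m\to0$ outside an $\HH^{2n-m}$-null set \cite[\S2.4.3]{EG}. By the Poincar\'e inequality,
\begin{equation}\label{tame}
F\in W^{3,m}_\loc\quad\Longrightarrow\quad\HH^{2n-m}\text{-almost every point is tame}.
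\end{equation}
If $g$ is continuous, so is $\Delta F$. Then $\nabla^2F\in\mathrm{VMO}_\loc$ and every point is tame.

\begin{lem}\label{heat}
Let $x$ be tame. For each small $\rho$ there is a $\Phi$ on $U=B(x,\rho)$ such that \eqref{segre} holds on a subset of $U$ whose relative measure tends to $1$ as $\rho\to0$.
\end{lem}

\begin{proof}
Write $B_R=B(0,R)$. Replace $F$ by $(16\rho)^{-2}F(x+16\rho z)$, so that $U$ becomes $B_{1/16}$. Subtract a pluriharmonic quadratic polynomial so that $p(0)=0$ and the $F_{ij}$ have mean zero on $B_3$. These changes preserve \eqref{weak} and the form of \eqref{segre}. Let $G$ be the mean of $g$ on $B_3$. By tameness, $G^{-1}$ stays bounded as $\rho\to0$. By the John--Nirenberg inequality and interpolation, the $L^s$ mean oscillation of $\nabla^2F$ also tends to $0$. Hence
\[
G^{-1}p(\zeta)=\bar\zeta+b(\zeta),\qquad\|b\|_{W^{1,s}(B_3)}\to0\quad\text{as }\rho\to0 .
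\]
Fix $\rho$ so small that $|b|<1/16$ on $B_3$.

\emph{Step 1: construction of $\Phi$.} Put $y=G^{-1}p$ and
\[
K_t(z,p)=\frac{\e^{-z\cdot y/t}}{(\pi t)^n\det G},\qquad\text{so that}\qquad\partial_tK_t=\sum_l\partial_{z_l}\partial_{y_l}K_t .
\]
Choose $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and define entire functions of $Y\in\CC^{2n}$ by
\[
\Phi^t_{ij}(Y)=\int K_t\big(Y-Z(\zeta)\big)\,\chi F_{ij}J\,dV(\zeta).
\]
Let $\eta\cdot\xi=0$. Write $\partial_\eta=\eta\cdot\partial_p$ for differentiation in $Y$, and put $k=K_t(Y-Z(\zeta))$, $u=F_{\xi\xi}$ and $f=D^\eta u=\eta\cdot\Gamma(\xi)$. Since $\partial_\eta k=-D^\eta k$, the two parts of Lemma \ref{parts} with $\varphi=\chi k$ give in turn
\[
\partial_\eta\Phi^t(\xi,\xi)=\int k\,(\chi f+uD^\eta\chi)J\,dV,\qquad
\partial_\eta^2\Phi^t(\xi,\xi)=\int(fk+u\,\partial_\eta k)(D^\eta\chi)J\,dV .
\]
The last integrand is supported in $|\zeta|\ge1$. For such $\zeta$, and $Y$ in $\mathcal P=\{|z|<\frac18,\ |y|<\frac18\}$,
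\[
\Re\big((\zeta-z)\cdot(\bar\zeta+b(\zeta)-y)\big)\ge|\zeta|^2-\tfrac14|\zeta|-\tfrac18\big(|\zeta|+\tfrac14\big)>\tfrac12 .
\]
So $\partial_\eta^2\Phi^t(\xi,\xi)\to0$ uniformly on $\mathcal P$ as $t\to0$. By Lemma \ref{finite} and the Cauchy estimates, $\partial_p^\alpha\Phi^t\to0$ locally uniformly on $\mathcal P$ for $|\alpha|=N$. The same is then true of
\[
\partial_t^N\Phi^t=\Big(\sum_l\partial_{z_l}\partial_{y_l}\Big)^N\Phi^t .
\]
Integrating $N$ times from $t=1$, we see that $\Phi^t$ converges locally uniformly on $\mathcal P$ as $t\to0$. The limit $\Phi$ is holomorphic, and polynomial of degree less than $N$ in $p$.

\emph{Step 2: identification of $\Phi\circ Z$.} Let $E$ be the set of $z\in B_{1/16}$ such that
\[
|b(\zeta)-b(z)|\le\tfrac12|\zeta-z|\qquad\text{for all }\zeta\in B_2 .
\]
By Morrey's inequality, the $s$-th power of $|b(\zeta)-b(z)|/|\zeta-z|$ is at most a constant times the maximal function of $1_{B_3}|\nabla b|^s$ at $z$. The weak type $(1,1)$ inequality gives $|B_{1/16}\setminus E|\le C\|\nabla b\|^s_{L^s(B_3)}$, which tends to $0$ with $\rho$.

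Almost every $z\in E$ is a point of differentiability of $p$ and a Lebesgue point of the functions $F_{ij}J$. Also $Z(z)\in\mathcal P$ and
\[
|K_t(Z(z)-Z(\zeta))|\le Ct^{-n}\e^{-|\zeta-z|^2/2t}\qquad(\zeta\in B_2).
\]
Substituting $\zeta=z+\sqrt t\,w$ and letting $t\to0$, we obtain
\[
\Phi_{ij}(Z(z))=\frac{F_{ij}(z)J(z)}{\pi^n\det G}\,I(1),\qquad
I(\tau)=\int_{\CC^n}\e^{-\tau\,w\cdot Mw-w\cdot G^{-1}g(z)\bar w}\,dV(w),
\]
where $M=G^{-1}(F_{jk}(z))$. For $\tau=1$ the exponent has real part at most $-|w|^2/2$. Rotating $w$ shows that this bound, and the value $I(\tau)$, are the same for all $|\tau|=1$. By convexity the bound holds for $|\tau|\le1$. So $I$ is continuous on the closed disc and holomorphic inside, and therefore constant. Finally $I(0)=\pi^n/\det(G^{-1}g(z))$ is a standard Gaussian integral. Hence $\Phi_{ij}(Z(z))=F_{ij}(z)$.
\end{proof}

\begin{prop}\label{partial}
Every tame point is regular. In particular $\HH^{2n-1}(S)=0$, and $S=\emptyset$ in cases {\rm(a)} and {\rm(b)} of Theorem \ref{regularity}.
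\end{prop}

\begin{proof}
Given a tame point, Lemma \ref{heat} provides a ball $U$ around it and a $\Phi$ such that the set $E\subset U$ where \eqref{segre} holds has positive measure. Let $x\in U$ be any tame point. Let $\Phi_\rho$ and $E_\rho\subset B(x,\rho)\subset U$ be the matrix and the set given by Lemma \ref{heat} at $x$. If $|E\cap E_\rho|>0$, then $\Phi_\rho=\Phi$ by Lemma \ref{unique}, so $E_\rho\subset E$. Hence the relative measure of $E$ in $B(x,\rho)$ is within $o(1)$ of $\{0,1\}$. As it is continuous in $\rho$, it tends to $0$ or to $1$.

By \eqref{tame}, the measure-theoretic boundary of $E$ in $U$ is therefore $\HH^{2n-1}$-null. By Federer's criterion and the Gauss--Green theorem \cite[\S\S5.8, 5.11]{EG}, $E$ has finite perimeter and $\nabla1_E=0$ in $U$. So $E$ has full measure in $U$, which proves the first claim.

Now \eqref{tame} gives $\HH^{2n-1}(S)=0$. In case (a) all points are tame. In case (b) we have $\HH^{2n-2}(S)=0$. Holomorphic functions extend across closed $\HH^{2n-2}$-null sets \cite[Lemma 3]{Sh}. So the coefficients of $\Phi$ extend to $\Omega$, and \eqref{segre} holds almost everywhere on $\Omega$.
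\end{proof}

\section{Removal of the singular set}\label{sec:removal}

We turn to case (c). Replacing $F$ by $-F$ if necessary, we assume that \emph{$g$ has at least two positive eigenvalues}.

We use the following consequences of Eilenberg's inequality \cite[2.10.25]{Fe}. An $\HH^{2n-1}$-null set meets almost every complex line through a given point, and almost every line of a parallel family, in an $\HH^1$-null set. In such a line it misses almost every circle with a given centre. All our hypotheses are invariant under complex affine changes of coordinates.

\subsection{Peak points on the graph}

The next proof starts from the Hahn--Banach duality between plurisubharmonic functions and positive currents, as used by Duval and Sibony \cite{DS}.

\begin{lem}\label{peak}
Let $S_0\subset S$ be non-empty and relatively closed. There are a point $x\in S_0$, a holomorphic polynomial $q$ on $\CC^{2n}$ with $q(Z(x))=0$, and a Hermitian form $h$ on $\CC^n$ with at least two positive eigenvalues, such that
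\[
\Re q(Z(z))\le-h(z-x)\qquad\text{for all $z\in S_0$ near $x$}.
\]
\end{lem}

\begin{proof}
Choose coordinates $z=(z_1,z')$ centred at a point of $S_0$, a disc $\Delta$ about $0$ and a ball $B'=\{|z'|<\delta\}$, such that $\bar\Delta\times\bar B'\subset\Omega$ and $S_0$ misses $\partial\Delta\times\bar B'$. Let $K=Z(S_0\cap(\bar\Delta\times\bar B'))$. Denote by $\Pi$ the Hermitian form $|z'|^2$ on $\CC^{2n}$, and by $L\psi$ the Levi form of a function $\psi$. Among the continuous maps from $K$ to the Hermitian forms on $\CC^{2n}$, consider the convex sets
\begin{align*}
\mathcal A&=\{L\psi|_K:\ \psi\in C_c^\infty(\CC^{2n},\RR),\ |\psi|\le\delta^2/3\},\\
\mathcal B&=\{\Pi+h_0+M:\ h_0\text{ a trace-free form in $z'$ alone},\ M\text{ positive definite}\},
\end{align*}
where $h_0$ and $M$ are continuous on $K$. The set $\mathcal B$ is open.

Suppose that $L\psi=\Pi+h_0+M$ lies in both. The function $\psi-|z'|^2$ attains its maximum over $K$ at a point $Z(x)$ with $x\in\Delta\times B'$. Let $\Re q$ be the pluriharmonic part of its second order Taylor polynomial there, without the constant term. Taylor's formula gives the required inequality with $h=h_0(Z(x))+c|z|^2$ for some $c>0$. This form is positive on the plane spanned by the $z_1$-axis and any $z'$-direction in which $h_0(Z(x))$ is non-negative.

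It remains to derive a contradiction from $\mathcal A\cap\mathcal B=\emptyset$.

\emph{Step 1: a positive current on $K$.} There is a non-zero continuous functional $T$ with $\sup_{\mathcal A}T\le\inf_{\mathcal B}T$. It must vanish on every $h_0$ and be non-negative on every $M$, so $\inf_{\mathcal B}T=T(\Pi)$. Thus $T=\theta\mu$, where $\mu$ is a finite positive measure on $K$, and $\theta$ is a positive semidefinite matrix of trace one whose $z'$-block is scalar. Since $\mathcal A$ contains a positive definite element, $T(\Pi)>0$. Since $T$ is bounded on $\mathcal A=-\mathcal A$, there is a finite signed measure $\nu$ with $T(L\psi)=\int\psi\,d\nu$ for all test functions $\psi$.

\emph{Step 2: a tangent measure.} The following hold at $\mu$-almost every point $Y_0$. It is a $\mu$-Lebesgue point of $\theta$. The ratio $|\nu|(B(Y_0,\rho))/\mu(B(Y_0,\rho))$ stays bounded as $\rho\to0$. And, by \cite[Theorem 2.5]{Pr}, there are $\rho_i\to0$ and $c_i>0$ such that the images of $c_i\mu$ under $Y\mapsto(Y-Y_0)/\rho_i$ converge weakly to a non-zero Radon measure $\mu_0$. Choose such a point $Y_0=Z(x)$ at which the $z'$-block of $\theta$ is non-zero. Write $\theta(Y_0)=\sum e_k\otimes\bar e_k$ with linearly independent vectors $e_k$. Their span $V$ projects onto the $z'$-space.

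For a test function $\psi$ supported in the ball of radius $R$,
\[
\Big|c_i\int\Big\langle\theta,(L\psi)\Big(\frac{Y-Y_0}{\rho_i}\Big)\Big\rangle d\mu\Big|
=c_i\rho_i^2\,\Big|\int\psi\Big(\frac{Y-Y_0}{\rho_i}\Big)d\nu\Big|
\le C\rho_i^2\,c_i\mu\big(B(Y_0,R\rho_i)\big)\to0 .
\]
Hence $\sum_k\partial_{e_k}\partial_{\bar e_k}\mu_0=0$. The mollifications of $\mu_0$ are non-negative and harmonic on each translate of $V$. By Liouville's theorem, $\mu_0$ is invariant under translations by $V$.

The space $V$ contains the graph of a linear map $\Lambda$ over a complex hyperplane $W\subset\CC^n$. Fix $(\zeta^0,p^0)\in\operatorname{supp}\mu_0$. For each $v\in W$ the point $(\zeta^0+v,p^0+\Lambda v)$ lies in $\operatorname{supp}\mu_0$, so there are points $\zeta_i(v)$ with
\begin{equation}\label{limit}
\zeta_i(v)\to\zeta^0+v,\qquad\rho_i^{-1}\big(p(x+\rho_i\zeta_i(v))-p(x)\big)\to p^0+\Lambda v .
\end{equation}

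\emph{Step 3: a blow-up of $F$.} Let $M_i$ be the mean of the symmetric matrix $(F_{jk})$ on $B(x,\rho_i)$. The sequence $M_i$ need not be bounded. Put
\[
F^{(i)}(\zeta)=\rho_i^{-2}\big(F(x+\rho_i\zeta)-F(x)-2\rho_i\Re(p(x)\cdot\zeta)\big)-\Re(\zeta\cdot M_i\zeta).
\]
By the BMO bound these functions are bounded in $W^{2,s}$ on each ball. Along a subsequence they converge in $C^1_\loc$ to some $F^\infty$. By \eqref{limit},
\[
M_i\zeta_i(v)\to p^0+\Lambda v-\partial F^\infty(\zeta^0+v).
\]
For $w\in W$ put $w_i=\zeta_i(w)-\zeta_i(0)$. Then $w_i\to w$, and $M_iw_i$ has a limit $m(w)$. Passing to the limit in $w_i\cdot M_i\zeta_i(v)=M_iw_i\cdot\zeta_i(v)$ gives
\[
w\cdot\partial F^\infty(\zeta^0+v)=w\cdot(p^0+\Lambda v)-m(w)\cdot(\zeta^0+v).
\]
The right side is holomorphic in $v$. So $F^\infty$ is pluriharmonic on $\zeta^0+W$.

\emph{Step 4: the contradiction.} By Fubini's theorem we can choose $\zeta^i\to\zeta^0$ such that
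\[
u_i(v)=F^{(i)}(\zeta^i+v)-F^\infty(\zeta^0+v)
\]
is of class $W^{2,s}$ on the unit ball of $W$, and its complex Hessian is almost everywhere the restriction to $W$ of a form with norm at most $C$ and with two eigenvalues at least $\lambda$. Here $C,\lambda>0$ come from the bounds on $g$ near $x$. As $W$ is a hyperplane, this restriction has an eigenvalue at least $\lambda$. Let $e$ be a measurable field of corresponding unit eigenvectors. For small $\kappa>0$ the operator $\mathcal Lu=(Lu)(e)+\kappa\Delta u$ on $W$ is uniformly elliptic, and $\mathcal L(u_i-\frac\lambda2|v|^2)\ge0$. Aleksandrov's maximum principle \cite[Theorem 9.1]{GiT} gives
\[
u_i(0)\le\max_{|v|=1}u_i-\lambda/2 .
\]
This is impossible, because $u_i\to0$ uniformly.
\end{proof}

Step 4 is the only place where the signature is used.

\subsection{Extension of the coefficients}

\begin{prop}\label{removal}
Let $Q(z,p,\xi)$ be a polynomial in $(p,\xi)$, homogeneous of degree $d$ in $\xi$, with coefficients in $\OO(\Omega\setminus S)$. Suppose that for every $\xi$ the function $f_\xi=Q(Z,\xi)$ lies in $L^1_\loc(\Omega)$ and satisfies $\db(f_\xi\,\db F_\xi)=0$ on $\Omega$. Then the coefficients of $Q$ extend holomorphically to $\Omega$.
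\end{prop}

\begin{proof}
Let $S_0\subset S$ be the closed set of points near which some coefficient does not extend. We regard $Q$ as defined over $\Omega\setminus S_0$, and suppose that $S_0\neq\emptyset$.

\emph{Step 1: closed forms and their primitives.} Off $S$ we have $\db f_\xi\wedge\db F_\xi=0$. By Lemma \ref{unique}, $\xi_l\partial_{p_k}Q=\xi_k\partial_{p_l}Q$ for all $k,l$. As $n\ge2$, it follows that $\partial_{p_k}Q=\xi_kQ'$ for a polynomial $Q'$ independent of $k$. It satisfies the same relations as $Q$ and has lower degree in $\xi$. The finite sum $P=Q-Q'+Q''-\cdots$ therefore satisfies $\partial_{p_k}P+\xi_kP=\xi_kQ$. Let $\mathbf P,\mathbf Q$ be the differential operators obtained by substituting $\partial_p$ for $\xi$, with the coefficients on the left. Then
\begin{equation}\label{PQ}
\partial_{p_k}\circ\mathbf P=\mathbf Q\circ\partial_{p_k}.
\end{equation}
For $|\beta|\le d$, this shows that $c_\beta=\mathbf Pp^\beta$ is independent of $p$, so $c_\beta\in\OO(\Omega\setminus S_0)$. Since $\mathbf P$ has order at most $d$, induction on $|\beta|$ expresses its coefficients as combinations of the $c_\beta$ over $\CC[p]$. Hence $Q$ extends wherever all the $c_\beta$ do.

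For an entire function $H(z,p)$ put
\[
u_H=(\mathbf PH)\circ Z,\qquad\alpha_H=\sum_k\big((\mathbf Q\,\partial_{p_k}H)\circ Z\big)\,\db p_k .
\]
The function $u_H$ is continuous on $\Omega\setminus S_0$, and $\db u_H=\alpha_H$ there by \eqref{PQ}. The form $\alpha_H$ is locally integrable on all of $\Omega$, because the coefficients of $\mathbf Q$ along the graph are those of the polynomial $\xi\mapsto f_\xi$. For $H=z^\gamma\e^{\xi\cdot p}$ we have $\alpha_H=z^\gamma\e^{F_\xi}f_\xi\,\db F_\xi$. This is $\db$-closed on $\Omega$, since $\db(z^\gamma\e^{F_\xi})$ is a locally bounded multiple of $\db F_\xi$. Differentiating at $\xi=0$, we find that $\db\alpha_H=0$ on $\Omega$ for every polynomial $H$.

\emph{Step 2: residues.} Take $x,q,h$ from Lemma \ref{peak}, and put $\phi=\Re q\circ Z$. Choose affine coordinates $z=(z_1,z')=(z_1,z_2,z'')$ centred at $x$, such that $h$ is positive definite on the $(z_1,z_2)$-plane and the $z_1$-axis meets $S_0$ in an $\HH^1$-null set. We can then choose a small disc $\Delta$ about $0$, a set $U'=\{|z_2|<\delta,\ |z''|<\delta'\}$ with $\delta'\ll\delta$, and $\epsilon>0$, such that $S_0$ misses $\partial\Delta\times\bar U'$ and
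\[
\phi<-2\epsilon\qquad\text{on }S_0\cap(\bar\Delta\times\bar U')\cap\{|z_2|\ge\delta/2\}.
\]
Choose a smooth function $\chi$ on $\bar\Delta\times\bar U'$ that equals $1$ near $S_0$ and vanishes near $\partial\Delta\times\bar U'$, with $\phi\le-2\epsilon$ on $\operatorname{supp}\chi\cap\{|z_2|\ge\delta/2\}$.

For a polynomial $H$, the integrable form $u_H\db\chi+\chi\alpha_H$ is $\db$-closed on $\Delta\times U'$. Indeed, it equals $\alpha_H$ near $S_0$ and $\db(\chi u_H)$ off $S_0$. It also vanishes near $\partial\Delta\times U'$. Let $\alpha_{H,\bar1}$ be the coefficient of $d\bar z_1$ in $\alpha_H$. It follows that
\begin{equation}\label{residue}
m_H(z')=\int_\Delta\big(u_H\,\partial_{\bar1}\chi+\chi\,\alpha_{H,\bar1}\big)\,dV(z_1)
\end{equation}
satisfies $\db m_H=0$ on $U'$. We use $m_H$ for the holomorphic representative.

\emph{Step 3: the residues vanish near the peak.} Almost every $z'\in U'$ has the following properties.
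\begin{itemize}
\item Formula \eqref{residue} holds for all monomials $H$, hence for all polynomials.
\item On the slice $\Delta\times\{z'\}$ the coefficients of $f_\xi$ are integrable, $p$ is of class $W^{2,1}$, and $\partial_{\bar1}p_k=g_{k\bar1}$ is bounded.
\item The compact set $\Sigma=\{z_1\in\Delta:(z_1,z')\in S_0\}$ is $\HH^1$-null.
\end{itemize}
Fix such a $z'$. In two real dimensions $W^{2,1}_\loc$ is an algebra of continuous functions, so it contains $\phi(\cdot,z')$. By a theorem of Bourgain, Korobkov and Kristensen \cite{BKK}, a real $W^{2,1}$ function on the plane maps $\HH^1$-null sets to null sets. So there is a $c\in(\epsilon,2\epsilon)$ with $-c\notin\phi(\Sigma)$. This splits $\Sigma$ into the compact sets $\Sigma_\pm=\Sigma\cap\{\pm(\phi+c)>0\}$. Choose $\chi_\pm\in C_c^\infty(\Delta\cap\{\pm(\phi+c)>0\})$ equal to $1$ near $\Sigma_\pm$. On our slice we may replace $\chi$ by $\chi_++\chi_-$ in \eqref{residue}, because the difference is the integral of $\partial_{\bar1}\big((\chi-\chi_+-\chi_-)u_H\big)$, which is zero.

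By Runge's theorem there are polynomials $\sigma_j(\tau)$ tending locally uniformly to $1$ on $\Re\tau>-c$ and to $0$ on $\Re\tau<-c$. Put $H_j=\sigma_j(q)H$. By the choice of $\chi$, $m_{H_j}\to0$ in $L^1(U'\cap\{|z_2|>\delta/2\})$, hence locally uniformly on that set. By the maximum principle in $z_2$, $m_{H_j}\to0$ throughout $U'$. Computing this limit on our slice gives
\[
\int_\Delta\big(u_H\,\partial_{\bar1}\chi_++\chi_+\alpha_{H,\bar1}\big)\,dV(z_1)=0 .
\]
Take $H=z_1^mp^\beta$ with $|\beta|\le d$. Then $\alpha_H=0$ and $u_H=z_1^mc_\beta$, so
\[
\int z_1^m\,c_\beta\,\partial_{\bar1}\chi_+\,dV(z_1)=0\qquad\text{for all }m\ge0 .
\]
Therefore the solution $v$ of $\partial_{\bar1}v=c_\beta\partial_{\bar1}\chi_+$ given by the Cauchy transform vanishes near infinity. The function $\chi_+c_\beta-v$ is holomorphic on the connected set $\CC\setminus\Sigma_+$ and vanishes near infinity, so it is zero. Since $v$ is holomorphic near $\Sigma_+$, the function $c_\beta(\cdot,z')$ extends holomorphically across $\Sigma_+\supset\Sigma\cap\{\phi>-\epsilon\}$.

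\emph{Step 4: conclusion.} As $\phi(0)=0$, there is a smaller polydisc $\Delta_1\times U_1'$ about $0$ on which $\phi>-\epsilon$, and such that $S_0$ misses $\partial\Delta_1\times U_1'$. The Cauchy integral of $c_\beta$ over $\partial\Delta_1$ is holomorphic on $\Delta_1\times U_1'$. By Step 3 it agrees with $c_\beta$ on almost every slice, hence everywhere off $S_0$. So $Q$ extends near $x$, contrary to $x\in S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
By Proposition \ref{partial}, only case (c) remains. Consider the linear map
\[
\Psi\longmapsto\xi\wedge\partial_p\Psi(\xi,\xi)
\]
on the finite-dimensional space of symmetric matrices of polynomials in $p$ of degree less than $N$. Fix a complement to its kernel. Over $\Omega\setminus S$ write $\Phi=\Phi'+\Phi''$, with $\Phi'$ in the complement and $\Phi''$ in the kernel.

Off $S$ we have $\xi\wedge\Gamma(\xi)=(\xi\wedge\partial_p\Phi'(\xi,\xi))\circ Z$. By \eqref{weak} and Proposition \ref{removal}, each component of $\xi\wedge\partial_p\Phi'(\xi,\xi)$ extends to $\Omega$. Hence so does $\Phi'$.

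Now $f_\xi=F_{\xi\xi}-\Phi'(\xi,\xi)\circ Z$ lies in $W^{1,1}_\loc(\Omega)$, so $\db(f_\xi\,\db F_\xi)$ is the locally integrable form $\db f_\xi\wedge\db F_\xi$. This vanishes almost everywhere, because $f_\xi=\Phi''(\xi,\xi)\circ Z$ off $S$ and $\Phi''$ lies in the kernel. By Proposition \ref{removal} again, $\Phi''$ extends. Thus \eqref{segre} holds almost everywhere on $\Omega$, and $S=\emptyset$.
\end{proof}

\section{Complete description of the potentials}\label{sec:potentials}

We use the following classical facts, valid in every signature for $n\ge2$. The Chern--Moser tensor of $\Im w=F(z)$ and the Bochner tensor of $g$ vanish at the same points. Indeed, in coordinates where $F=\langle z,z\rangle+F_{22}+o(|z|^4)$, with $F_{22}$ of bidegree $(2,2)$, both are given at $0$ by the trace-free part of $F_{22}$ (see \cite{We} and \cite[Section 2]{KSS}). An analytic Levi-nondegenerate hypersurface has vanishing Chern--Moser tensor if and only if it is locally biholomorphic to a hyperquadric. The infinitesimal automorphisms of a germ of a hyperquadric in $\mathbb{CP}^{n+1}$ are induced by the matrices that are skew-adjoint for its Hermitian form \cite{CM}. The exponential parametrisation below is that of \cite{KSS}.

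\begin{proof}[Proof of Theorem \ref{main}]
A matrix $A$ as in \eqref{formula} satisfies $A^*\mathcal J=-\mathcal JA$, where
\[
\mathcal J=\begin{bmatrix}0&0&\frac\I2\\0&\varepsilon&0\\-\frac\I2&0&0\end{bmatrix}.
\]
The map $\Psi_A(z,w)=[\e^{wA}(1,z,0)^T]$ into $\mathbb{CP}^{n+1}$ is biholomorphic near $0$, and takes $\partial_w$ to the vector field induced by $A$. With $v=\Im w$ we have $\e^{\bar wA^*}\mathcal J\e^{wA}=\mathcal J\e^{2\I vA}$. So $\Psi_A$ pulls the hyperquadric of $\mathcal J$ back to the hypersurface given by \eqref{formula} with $v$ in place of $F$. Put $t_j=\langle X^jz,z\rangle$. Expanding the exponential, this equation reads
\[
0=t_0-(1+2t_1)v+\big(2t_2-4\Re\langle z,a\rangle\big)v^2+\big(\tfrac23r+O(|z|)\big)v^3+O(v^4).
\]
Near $(z,v)=0$ it has a unique solution $v=F_A(z)$, which is analytic:
\begin{equation}\label{taylor}
F_A=t_0-2t_1t_0-4t_0^2\Re\langle z,a\rangle+4t_1^2t_0+2t_2t_0^2+\tfrac23rt_0^3+O(|z|^7).
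\end{equation}
Its graph is equivalent to a hyperquadric, so $F_A$ is Bochner flat. With Lemma \ref{consistent} this proves sufficiency.

Conversely, let $F$ be weakly Bochner flat. By Theorem \ref{regularity} and Lemma \ref{consistent}, it is analytic and its Bochner tensor vanishes. So a local biholomorphism $\Theta$ takes $\Im w=F(z)$ to the hyperquadric of a Hermitian form $(\cdot,\cdot)$ on $\CC^{n+2}$. It takes the reference point to some $[e_0]$, and $\partial_w$ to the field induced by a skew-adjoint matrix $A$.

As $\partial_w$ is transverse to the complex tangent space, the imaginary number $(Ae_0,e_0)$ is non-zero. Multiply the form by a real constant so that it equals $\I/2$. Replacing $A$ by $A+\I c$, $c\in\RR$, does not change the vector field and adds $c$ to $(Ae_0,Ae_0)$. We may therefore assume that $e_{n+1}=Ae_0$ is null. Let $e_1,\dots,e_n$ be an orthonormal basis of $\{e_0,e_{n+1}\}^\perp$, with the positive vectors first. In the basis $e_0,\dots,e_{n+1}$ the form has matrix $\mathcal J$, for some $\varepsilon$. Skew-adjointness and $Ae_0=e_{n+1}$ force $A$ to have the shape in \eqref{formula}.

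The map $\Psi_A^{-1}\circ\Theta$ preserves $\partial_w$, so it has the form $(z,w)\mapsto(f(z),w+h(z))$ with $f,h$ holomorphic. Thus $F+\Im h=F_A\circ f$. This is \eqref{formula} in the coordinates $f$, and it shows that $\varepsilon$ has the signature of $g$.

For uniqueness, the equation for $v$ gives $F_A=t_0/(1+2t_1+F_AR)$ with $R$ analytic. Hence every term of $F_A-t_0$ has degree at least two in $z$ and at least two in $\bar z$. Suppose that $f(0)=0$ and that $F_{A'}\circ f-F_A$ is pluriharmonic. It has no purely holomorphic or antiholomorphic terms, so it vanishes. The terms linear in $\bar z$ give $\langle f(z),f'(0)z\rangle=\langle z,z\rangle$. So $f$ is a linear map $U\in\operatorname{U}(\ell,n-\ell)$. The terms of degrees $4$, $5$ and $6$ in \eqref{taylor} then give $X'=UXU^{-1}$, $a'=Ua$ and $r'=r$. Conversely, these relations imply $F_{A'}\circ U=F_A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
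The function $F$ is admissible, $g$ is continuous, and the Bochner tensor vanishes. By Lemma \ref{consistent} and Theorem \ref{regularity}(a), $F$ is analytic. The Chern--Moser theorem now applies.
\end{proof}

\section{Examples}\label{sec:examples}

The following examples, all positive definite almost everywhere, show which hypotheses cannot be dropped. They work for every $n\ge2$.

\subsection{The bound on the inverse}
Let $\beta>2$ be a non-integer, and let
\[
F=|z_1|^{2\beta}(1+|z'|^2).
\]
Off $z_1=0$ the metric is locally the pull-back of the Euclidean metric by $z\mapsto z_1^\beta(1,z')$, and $\Gamma(\xi)=\big((\beta-1)\xi_1^2,\,2\beta\xi_1\xi'\big)/z_1$. The form differentiated in \eqref{weak} is of class $C^1$ and is $\db$-closed off $z_1=0$. So \eqref{weak} holds on $\CC^n$. The metric is locally bounded and has any prescribed finite smoothness for large $\beta$, but $F$ is not analytic.

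\subsection{The bound on the metric}
Near $0$, let
\[
F=\log\frac{1-\sqrt{1-4|z|^2}}{2}=\log|z|^2+|z|^2+\cdots .
\]
Then $F\in W^{3,1}$ and $g^{-1}$ is bounded. Differentiating $\e^F-\e^{2F}=|z|^2$ twice gives $F_{ij}=(2z\cdot p-3)p_ip_j$ for $z\ne0$. Hence $\xi\wedge\Gamma(\xi)=2F_\xi^2\,\xi\wedge z$ and
\[
\big(\xi\wedge\Gamma(\xi)\big)\db F_\xi=\tfrac23\,\db\big(F_\xi^3\,\xi\wedge z\big).
\]
The function $F_\xi^3\,\xi\wedge z$ is $O(|z|^{-2})$ with gradient $O(|z|^{-3})$, so it lies in $W^{1,1}$. Thus \eqref{weak} holds across the origin, where $F$ is singular.

\subsection{Vanishing almost everywhere}
Let $x=\Re z_1$ and $F=4(\e^{|x|}-|x|)+|z'|^2$. The metric $\operatorname{diag}(\e^{|x|},1,\dots,1)$ is locally Lipschitz, and flat off $x=0$. The function $F$ is admissible but not analytic. So the distributional equation cannot be replaced by the vanishing of the Bochner tensor on an open set of full measure.

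\end{document}
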